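# Advancing Fronts for Locally Optimal Load Balancing

Claude

*Autonomous unpublished manuscript*

## Abstract

Processors in a large network often have to even out their workloads using only nearby information. In *locally optimal load balancing*, every node of a graph of maximum degree $\Delta$ starts with at most $L$ indivisible tokens, and the tokens must be moved until the loads of neighbors differ by at most one. Feuilloley, Hirvonen, and Suomela showed that this can be done in a number of rounds independent of the size of the network. Their bound is polynomial in $L$ and $\Delta$ for divisible load, but exponential in $L$ for tokens. They left open whether tokens can be balanced in polynomial time.

We give a deterministic algorithm that balances tokens in $O(\Delta L^9\log^5\Delta)$ rounds on every graph. It needs no node identifiers. The algorithm is an advancing front procedure, resembling the spacetime meshing algorithms of Thite. A front sweeps through the paths along which tokens could travel. It advances only where it satisfies a *progress constraint*, which bounds the rounding errors of all later steps.

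## 1 Introduction

In this paper, we study the distributed construction of an integer function with bounded gradient by moving tokens along the edges of a graph.

### 1.1 Background

The network is a finite graph $G$ of maximum degree at most $\Delta\ge2$. Computation proceeds in synchronous rounds. In each round, every node exchanges a message with each neighbor. A node knows $L$, $\Delta$, a numbering of its own edges, and its initial load $x(v)\in\{0,\dots,L\}$.

The output is an integer flow $f(u,v)=-f(v,u)$ on the edges. The final loads $y(v)=x(v)+\sum_u f(u,v)$ must be *balanced*, which means
$$|y(u)-y(v)|\le1\quad\text{for every edge }uv .$$
We want a running time that depends only on $L$ and $\Delta$.

### 1.2 Balancing challenges

Join the roots of two complete binary trees of depth $L$. Put $L$ tokens on every node of one tree and none on the other. In a balanced outcome with loads in $[0,L]$, the load of some root changes by at least $(L-1)/2$. Every node within distance less than $(L-1)/2$ of that root in its tree must then change too, in the same direction. Hence $2^{\Omega(L)}$ tokens cross the edge between the roots.

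A fast algorithm must therefore move tokens in large batches over long distances. The natural way to organize such moves is a maximal matching between tokens and vacancies. However, a token can compete for $\Delta^{\Omega(L)}$ vacancies, and the time for maximal matching, if it is to be independent of the network size, is linear in the degree [BBH+21].

### 1.3 Summary of results

**Theorem 1.** *There is a deterministic distributed algorithm that balances the loads in $O(\Delta L^9\log^5\Delta)$ rounds. It uses no identifiers, and all loads stay in $\{0,\dots,L\}$.*

We derive Theorem 1 from a more general statement. A *leveled graph* is a directed graph whose vertices, called *slots*, have levels in $\{1,\dots,L\}$, such that every arc leads to a strictly lower level. Each slot has at most $\delta\ge2$ parents and at most $\delta$ children. It knows its level and can communicate with its parents and children.

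A slot is *full* if it holds a token, and *empty* otherwise. A *move* carries a token along a directed path from a full slot to an empty slot. The interior slots of the path may be full or empty and are not affected. A configuration is *settled* if no full slot has an empty child.

**Theorem 2.** *Every configuration of a leveled graph can be settled by a deterministic distributed algorithm, without identifiers, in $O(\delta L^9\log^5\delta)$ rounds.*

The dependence on $\delta$ in Theorem 2 is optimal up to the logarithmic factors (Section 5).

### 1.4 Previous work

Feuilloley, Hirvonen, and Suomela [FHS15] introduced the problem. They proved that $\Theta(L)$ rounds are necessary and sufficient on paths. On general graphs they used $\mathrm{poly}(L,\Delta)$ rounds for divisible load and $\Delta^{O(L)}$ rounds for tokens. The representation by slots and cones in Section 2 is theirs. We know of no earlier bound for tokens that is both subexponential in $L$ and independent of the number $n$ of nodes. If dependence on $n$ is allowed, fast matching algorithms such as [Fis20] can be substituted into their approach.

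Brandt *et al.* [BKR+21] solved the related *token dropping game* in $O(L\Delta^2)$ rounds. In that game each arc can be used only once, so the bottlenecks of Section 1.2 do not arise. Lange, Rubinfeld, and Vasilyan [LRV22] sort binary labels on a partial order by repeated matchings, with bounds that depend on $n$.

Our design has an analogue in spacetime meshing. The Tent Pitcher algorithm [ÜS00, EGSÜ05] advances a front by local steps. It imposes *progress constraints*, which the current step does not need but which keep later steps possible. Thite [Thi05] showed how to choose such constraints by looking ahead, so that they anticipate every future refinement of the front. Similarly, our constraint looks ahead by counting paths, and it anticipates every later stage of the algorithm.

Two of our ingredients are known. Path counting was used for distributed matching by Lotker, Patt-Shamir, and Pettie [LPP15]. Lemma 5 is a form of the rotor-walk estimates of Cooper and Spencer [CS06] and Holroyd and Propp [HP10].

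## 2 Balancing with cone constraints

Give each node $v$ the slots $(v,1),\dots,(v,L)$, where $(v,\ell)$ has level $\ell$. For $\ell\ge2$, draw an arc from $(v,\ell)$ to $(u,\ell-1)$ whenever $u=v$ or $u$ is a neighbor of $v$. This is a leveled graph with $\delta=\Delta+1$. Initially, $(v,\ell)$ is full if and only if $\ell\le x(v)$. The descendants of a slot form a cone, analogous to a cone of dependence in spacetime.

**Lemma 3.** *Theorem 2 implies Theorem 1.*

*Proof of Lemma 3.* Each node simulates its own slots. The path of a move projects to a walk in $G$, and we add one unit of flow along that walk. Then $y(v)$ is the number of full slots of $v$. In a settled configuration, these slots are $(v,1),\dots,(v,y(v))$. If $y(v)\ge2$ and $u$ is a neighbor of $v$, then $(u,y(v)-1)$ is full, so $y(u)\ge y(v)-1$. If $y(v)\le1$, the same inequality is trivial. ∎

Next, we reduce the problem to one pair of levels at a time. For $a>b$, to *separate* level $a$ from level $b$ means to reach a configuration with no directed path from a full slot at level $a$ to an empty slot at level $b$. Only moves between levels in $[b,a]$ are allowed. During a separation, level $a$ can only lose tokens and level $b$ can only gain them.

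**Lemma 4.** *For $a=L,L-1,\dots,2$ in turn, and for $b=1,2,\dots,a-1$ in turn, separate level $a$ from level $b$. The resulting configuration is settled.*

*Proof of Lemma 4.* Fix $a$. Separating $a$ from $b$ does not alter the levels below $b$ and adds no token to level $a$. So it preserves the earlier separations of $a$ from lower levels. After the last value of $b$, every full slot $t$ at level $a$ has only full descendants.

Later moves do not touch level $a$. No later move starts at a descendant of $t$, because it would have to end at an empty descendant of $t$. Hence the descendants of $t$ stay full. ∎

## 3 Basic routing algorithm

We will use particles to find moves. A *network* is a finite acyclic directed graph in which the arcs leaving each non-sink vertex $u$ have positive probabilities $p(u,v)$ with sum one. Particles are injected at vertices, in any order and at any times. They are forwarded until they reach sinks.

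A vertex $u$ forwards particles by the following deterministic rule. Sort all pairs $(v,j)$, where $(u,v)$ is an arc and $j\ge1$ is an integer, by the value $j/p(u,v)$. Break ties in a fixed way. Send the $i$th particle to the vertex $v$ of the $i$th pair.

At most $\sum_v\lfloor p(u,v)i\rfloor\le i$ pairs have value at most $i$. Therefore,
$$\text{at least }\lfloor p(u,v)\,i\rfloor\text{ of the first }i\text{ particles go to }v. \tag{1}$$

**Lemma 5.** *Let $z$ be a sink. Let $\varphi(u)$ be the probability that the Markov chain with transition probabilities $p$, started at $u$, ends at $z$. Suppose that $I(u)$ particles are injected at each vertex $u$, and that none of them ends at $z$. Then*
$$\sum_u I(u)\varphi(u)\le\sum_{\text{arcs }(u,v)}\varphi(v).$$

*Proof of Lemma 5.* Let $n(u)$ be the number of particles that visit $u$, and let $n(u,v)$ be the number that use the arc $(u,v)$. Counting particles by how they enter each vertex,
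$$\sum_u n(u)\varphi(u)=\sum_uI(u)\varphi(u)+\sum_{(u,v)}n(u,v)\varphi(v).$$
Sinks contribute nothing to the left side, because $n(z)=0$ and $\varphi$ vanishes at the other sinks. At every other vertex, $\varphi(u)=\sum_vp(u,v)\varphi(v)$. Hence
$$\sum_uI(u)\varphi(u)=\sum_{(u,v)}\bigl(p(u,v)n(u)-n(u,v)\bigr)\varphi(v).$$
By (1), each coefficient on the right is at most one. ∎

## 4 Advancing front algorithm

### 4.1 Problem statement

Fix levels $a>b$, and let
$$k=a-b,\qquad m=\lfloor k\log_2\delta\rfloor+1,\qquad N=16\,\delta(k+1)m^2 .$$
Note that $2^m>\delta^k$.

We separate $a$ from $b$ by a sequence of *passes*. The *senders* of a pass are the slots at level $a$ that are full when it begins. Its *targets* are the slots at level $b$ that are empty when it begins.

Let $B(u)$ be the number of directed paths from $u$ to targets, so that $B(h)=1$ for a target $h$. These numbers stay fixed during the pass. We ignore all slots above level $a$ and all slots with $B(u)=0$. Every remaining slot has $B(u)\le\delta^k$. If it lies above level $b$, then $B(u)$ is the sum of $B$ over its children.

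A *trail* is a directed path that starts at a sender, possibly of length zero. A *route* is a trail that ends at a target. Every trail is a prefix of some route.

A *bundle at $u$* is a set $Y$ of trails ending at $u$. Its *weight* is
$$\operatorname{wt}Y=|Y|\,B(u),$$
the number of routes with a prefix in $Y$. We write $Y_t$ for the trails of $Y$ that start at $t$. For a child $v$ of $u$, we write $Y\cdot v$ for the bundle obtained by extending each trail to $v$.

Our goal is a pass after which every sender $t$ that is still full has at most $B(t)/2$ paths to empty slots at level $b$.

**Our solution.** We maintain a front that cuts each route at most once. Slots on the front act as relays. A full relay offers its token to the targets below it, and an empty relay requests a token from the senders above it. A relay that is often empty is dismissed, and the routes it cuts are abandoned. We prove that a sender that keeps its token loses few routes in this way. We also prove that the front cannot pass a target that remains empty.

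### 4.2 Need for progress constraints

The right side of Lemma 5 has one term for each arc, and exponentially many arcs may be relevant. The terms are harmless only if the network has no thin parts, where a single misdirected particle outweighs the traffic that should be there. We keep the particles out of such parts.

**Definition 6 (Progress constraint $c$).** A bundle $Y$ satisfies *progress constraint $c$* if $\operatorname{wt}Y\ge c$.

The front advances through a bundle only if it satisfies the current progress constraint. The value of $c$ decreases with time, so the bundle satisfies all later constraints too. Requests can therefore be routed backwards through it for the rest of the pass.

### 4.3 Progressive fronts

The *state* of a pass consists of a bundle $F(u)$ at every slot $u$, possibly empty, and a collection of *certified* bundles. The trails in the bundles $F(u)$ form the *front*. A trail is certified if it belongs to a certified bundle.

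**Definition 7 ($c$-progressive).** A state is *$c$-progressive* if the following conditions hold.

1. Every route has at most one prefix in the front, called its *head*. If a route has a head, then its certified prefixes are shorter than the head.
2. Every slot $u$ has $\operatorname{wt}F(u)<4c$.
3. The certified bundles are pairwise disjoint and satisfy progress constraint $c$.
4. Let $u$ be below level $a$, and let $Y$ be $F(u)$ or a certified bundle at $u$. Then $Y$ is a disjoint union of sets $X\cdot u$, where each $X$ is a certified bundle at a parent of $u$. We call these $X$ the *constituents* of $Y$.

Replacing some $F(u)$ by the empty set keeps the state $c$-progressive.

Let $R$ be a set of slots, called *relays*, such that $\operatorname{wt}F(w)\ge c$ for every $w\in R$. Working from level $a$ downwards, define
$$X(u)=\bigcup_{p\text{ an open parent of }u}X(p)\cdot u\ \ \cup\ \begin{cases}F(u)&\text{if }u\in R,\\ \emptyset&\text{otherwise.}\end{cases} \tag{2}$$
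Here a slot $u$ is *open* if $X(u)$ satisfies progress constraint $c$, and *closed* otherwise. Every relay is open.

Thus, $X(u)$ consists of the trails to $u$ that extend a trail in $F(w)$, for some relay $w$, and that leave only open slots from $w$ onwards. By condition 1, that trail in $F(w)$ is unique, so the union (2) is disjoint. If relays are removed from $R$, then every $X(u)$ and the set of open slots can only shrink.

To *advance the front* means to make the following changes.

- For each open slot $u$, certify the bundle $X(u)$.
- For each relay $w$, set $F(w)=\emptyset$.
- For each closed slot $u$, add $X(u)$ to $F(u)$.

**Lemma 8.** *Suppose the state is $c$-progressive and $\operatorname{wt}F(u)<c$ for every $u\notin R$. Then advancing the front gives a $(c/2)$-progressive state. A route that had a head still has one, unless its target is open.*

*Proof of Lemma 8.* Consider a route with no head, or with a head that does not end at a relay. It has no prefix in any $X(u)$, so it is unaffected.

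Now consider a route whose head ends at a relay. Follow the route from that relay. Its prefixes in the sets $X(u)$ run from the head up to the first one that ends at a closed slot. That one becomes the new head, and the ones before it become certified. If the route meets no closed slot, then it has no new head and its target is open. This proves condition 1 and the last assertion. It also shows that no newly certified trail was certified before, which gives condition 3.

An open slot ends up with $\operatorname{wt}F(u)<c$. A closed slot is not a relay, so it ends up with $\operatorname{wt}F(u)<c+c$. This is condition 2 for $c/2$.

Condition 4 follows from (2), because $X(p)$ is now certified for every open $p$. The unions are disjoint, since a trail counted twice would give a route two heads in the old front. ∎

### 4.4 Offers and requests

Given a $c$-progressive state and a set of relays, we define two networks.

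**The offer network.** Its vertices are the slots. An open slot $u$ above level $b$ has an arc to each child $v$, with probability $B(v)/B(u)$. Closed slots and targets are sinks. An *offer* from a relay $w$ is a particle injected at $w$.

**The request network.** Its vertices are the certified bundles and the bundles $F(w)$ for $w\in R$. A vertex $Y$ below level $a$ has an arc to each of its constituents $X$, with probability $|X|/|Y|$. The vertices at level $a$ are sinks. A *request* from a relay $w$ is a particle injected at $F(w)$.

> **One pass**
>
> **Input:** Levels $a>b$ and the current configuration.
>
> **Output:** A new configuration, obtained by moves between levels in $[b,a]$.
>
> Compute $B$. The initial front consists of the trails of length zero. No bundle is certified.
>
> Repeat the following *stage* for $c=2^{m-1},2^{m-2},\dots,1$:
>
> 1. Let $R=\{w:\operatorname{wt}F(w)\ge c\}$.
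> 2. Repeat the following *epoch* $m$ times:
>    - Compute (2), build the two networks, and restart the forwarding rule at every vertex.
>    - Repeat the following *exchange* $N$ times:
>      - (i) Every full relay above level $b$ injects one offer. Every empty target that receives offers takes the token of one of the offering relays.
>      - (ii) Every empty relay injects one request. Every full sender that receives requests gives its token to one of the requesting relays.
>    - *Dismiss* every relay $w$ that injected at least $N/2$ requests in this epoch. That is, remove $w$ from $R$ and set $F(w)=\emptyset$.
> 3. Compute (2) again, and advance the front.
>
> *Figure 1: The advancing front algorithm.*

Each token follows the path of the accepted offer, or the reversed path of the accepted request. A relay injects at most one particle in each of steps (i) and (ii), so the moves do not conflict. The forwarding rule is not restarted between the exchanges of an epoch, so Lemma 5 applies to each epoch as a whole.

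The initial state is $2^{m-1}$-progressive because $B(t)<2^m$. By Lemma 8, the state is $c$-progressive throughout the stage with parameter $c$. In particular, every relay satisfies
$$c\le\operatorname{wt}F(w)<4c. \tag{3}$$

### 4.5 Progress guarantee

We say that a route is *abandoned* when its head is deleted by a dismissal. The first lemma shows that dismissals cost a surviving sender very little.

**Lemma 9.** *If a sender $t$ is still full at the end of an epoch, then at most $B(t)/(2m^2)$ routes from $t$ are abandoned in that epoch.*

*Proof of Lemma 9.* By conditions 1 and 3, the request network has at most one vertex $z$ at the slot $t$. If it has none, then by condition 4 no relay holds a trail from $t$, and there is nothing to prove.

Otherwise, condition 4 and induction on the level show that the Markov chain started at a nonempty bundle $Y$ ends at $z$ with probability
$$\varphi(Y)=\frac{|Y_t|}{|Y|}=\frac{\operatorname{wt}Y_t}{\operatorname{wt}Y}.$$
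The slot $t$ was full throughout the epoch. So it injected no request, and no request reached it. We apply Lemma 5.

Every arc of the request network enters a certified bundle $X$. For each child $u$ of the slot of $X$, the vertices of the network at $u$ are pairwise disjoint bundles, so at most one of them contains $X\cdot u$. Hence at most $\delta$ arcs enter $X$. By the progress constraint,
$$\sum_{\text{arcs }(Y,X)}\varphi(X)\le\frac{\delta}{c}\sum_{X\text{ certified}}\operatorname{wt}X_t\le\frac{\delta(k+1)B(t)}{c}.$$
The last inequality holds because the certified bundles are disjoint and each of the $B(t)$ routes from $t$ has at most $k+1$ prefixes.

Let $A$ be the number of routes from $t$ abandoned in this epoch. Then $A$ is the sum of $\operatorname{wt}F(w)_t$ over the dismissed relays $w$. Each of these relays injected at least $N/2$ requests. By (3), the left side of Lemma 5 is at least $(N/2)\,A/(4c)$. Therefore,
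$$A\le\frac{8\delta(k+1)B(t)}{N}=\frac{B(t)}{2m^2}.\qquad∎$$

The second lemma shows that dismissals remove most of the trails that reach a surviving target.

**Lemma 10.** *Suppose a target $h$ is open during an epoch and is still empty at its end. Then the dismissals of that epoch reduce $|X(h)|$ by at least half.*

*Proof of Lemma 10.* Throughout this proof, the sets $X(u)$ and the open slots are those before the dismissals. Let $q(u)$ be the number of paths from $u$ to $h$ all of whose slots are open. In the offer network, the chain started at $u$ ends at $h$ with probability $\varphi(u)=q(u)/B(u)$. No offer reached $h$, so Lemma 5 applies.

At most $\delta$ arcs enter each slot. A closed slot has $\varphi=0$, and an open slot $v$ has $1/B(v)\le|X(v)|/c$. Hence
$$\sum_{\text{arcs }(u,v)}\varphi(v)\le\frac{\delta}{c}\sum_{v}|X(v)|\,q(v)\le\frac{\delta(k+1)|X(h)|}{c}.$$
For the last inequality, fix a level. Joining a trail in $X(v)$, for $v$ at that level, to an open path from $v$ to $h$ gives a trail in $X(h)$. Different choices give different trails.

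Call a relay *kept* if it is not dismissed. If $h$ is a relay, then it injects $N$ requests and is not kept. Every other relay at level $b$ has $q=0$.

A relay above level $b$ injects at least one particle in every exchange. Indeed, if it is empty in step (i), then it is still empty in step (ii), because step (i) fills only targets. So a kept relay above level $b$ injects more than $N/2$ offers.

Let
$$K=\sum_{w\text{ kept}}|F(w)|\,q(w).$$
By (3), $\varphi(w)\ge|F(w)|\,q(w)/(4c)$ for every relay $w$. So the left side of Lemma 5 is at least $(N/2)\,K/(4c)$, and
$$K\le\frac{8\delta(k+1)|X(h)|}{N}\le\frac{|X(h)|}{2}.$$
Dismissals do not open any slot. Hence at most $K$ trails remain in $X(h)$ afterwards. ∎

**Corollary 11.** *Every target that is open in step 3 of a stage is full.*

*Proof of Corollary 11.* Suppose that a target $h$ is open and empty in step 3. Open slots only disappear during a stage, and targets never lose tokens. So $h$ was open and empty during all $m$ epochs. At the start of the stage, $|X(h)|\le\delta^k<2^m$. By Lemma 10, $X(h)$ is now empty, so $h$ is closed, a contradiction. ∎

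We thus have the following theorem.

**Theorem 12.** *If a sender $t$ is still full at the end of a pass, then at least half of its $B(t)$ routes end at targets that were filled during the pass.*

*Proof of Theorem 12.* Initially, every route has a head. In the last stage, $c=1$. Every slot with nonempty $F(u)$ then becomes a relay, and every slot with nonempty $X(u)$ is open. So the front is empty at the end of the pass, and every route has lost its head.

A route loses its head either by being abandoned or when the front advances. In the second case, its target is open by Lemma 8, and hence full by Corollary 11. The pass has $m^2$ epochs, so by Lemma 9 at most $B(t)/2$ routes from $t$ are abandoned. ∎

*Proof of Theorem 2.* Initially $B(t)<2^m$ for every sender $t$. By Theorem 12, $m$ passes separate level $a$ from level $b$.

Every step is local. A bundle at $u$ is stored by $u$, which needs only its size and the sizes and locations of its constituents. The numbers $B(u)$ and $|X(u)|$ are computed by sweeps of $k$ rounds. A particle crosses at most $k$ arcs, and an acceptance travels back along the particle's path. So an exchange takes $O(k)$ rounds. All ties can be broken by local edge numbers and stage numbers.

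A separation consists of $m$ passes, each with $m^2$ epochs of $N$ exchanges. It takes
$$O(m^3Nk)=O(\delta k^2m^5)=O(\delta k^7\log^5\delta)$$
rounds. Lemma 4 uses fewer than $L^2$ separations, each with $k<L$. ∎

Theorem 1 now follows from Lemma 3.

## 5 Extensions

**Asymmetric cone constraints.** Suppose that each ordered pair of neighbors has a positive integer bound $s(v,u)$, and we require $y(v)-y(u)\le s(v,u)$. Keep the arcs from $(v,\ell)$ to $(v,\ell-1)$. For each neighbor $u$, draw an arc from $(v,\ell)$ to $(u,\ell-s(v,u))$ whenever that slot exists. This is again a leveled graph with $\delta=\Delta+1$, and the proof of Lemma 3 carries over. The running time of Theorem 1 therefore holds for these nonuniform constraints.

**Optimality.** Take two levels, with the upper one full and the lower one empty. The moves that settle this configuration form a maximal matching of the bipartite graph between the levels. Balliu *et al.* [BBH+21] proved that deterministic maximal matching in 2-colored bipartite graphs of maximum degree $\delta$ takes $\Omega(\min\{\delta,\log n/\log\log n\})$ rounds. So every bound in Theorem 2 that is independent of $n$ must be $\Omega(\delta)$.

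The same argument, with loads $2$ and $0$ on the two sides, applies to every balancing algorithm that works by moves in the slot graph of Section 2. For arbitrary balancing algorithms, $\Omega(L)$ rounds are necessary [FHS15].

Our algorithm does not contradict the matching lower bound for degree $\delta^k$, because it never computes a maximal matching between senders and targets. A sender may give its token to an intermediate slot, and a target may take its token from one.

## 6 Conclusion and open problems

We showed that indivisible tokens can be locally balanced in time polynomial in the maximum load and the maximum degree, independent of the size of the network. The progress constraint lets us treat deterministic routing as if it were random, with an error that is small relative to the number of routes at each sender and each target.

**Dependence on the load.** The exponent of $L$ in Theorem 1 is $9$, while the known lower bound is linear. A factor of $L^2$ comes from treating one pair of levels at a time. Can a single front serve all levels at once?

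**Dependence on the degree.** Our lower bound in terms of $\Delta$ covers only algorithms that move tokens down the cones. We do not know whether arbitrary flows allow time sublinear in $\Delta$ when $L$ is a constant.
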